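\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\eps}{\varepsilon}

\title{On the largest gap in the spectrum of volumes of trades}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $t$-trade consists of two disjoint collections of blocks that cover each $t$-set equally often; its volume is the size of either collection. We prove that the largest integer which is not the volume of a $t$-trade is $(1+o(1))\,2^t\log_2t$. For simple trades (those without repeated blocks), the corresponding integer lies between $t^c2^t$ and $O(\sqrt t\,2^t)$, where $c>0$ is an absolute constant. Hence the two spectra of volumes differ for all large $t$. For every fixed $K$, only polynomially many in $t$ of the integers up to $K\cdot2^t$ are volumes. The non-existence results follow from a decomposition theorem for all trades of volume at most $K\cdot 2^t$.

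\noindent{\bf AMS Mathematics Subject Classification:} 05B05, 05B15, 11B30
\end{abstract}

\section{Introduction}

Fix integers $v>k>t\ge1$. Two disjoint collections $T_+$, $T_-$ of $k$-subsets (\emph{blocks}) of a $v$-set form a \emph{$t$-trade} if each $t$-subset lies in as many blocks of $T_+$ as of $T_-$. The number $|T_+|=|T_-|$ is the \emph{volume}, and the trade is \emph{simple} if no block is repeated. The difference of two $t$-designs with equal parameters is a $t$-trade, so it is a basic problem to find the spectrum of possible volumes. Let $\gap(t)$ be the largest integer that is not the volume of a $t$-trade for any $v$ and $k$, and define $\gap_{\rm s}(t)$ likewise for simple trades.

The least positive volume is $2^t$ \cite{FP,Hw}, and the next one is $1.5\cdot2^t$ \cite{MS}. Krotov \cite{Kr} determined the volumes of simple trades below $2\cdot2^t$. Ghorbani, Kamali, Khosrovshahi and Krotov \cite{GKKK} studied the affine rank of trades and reached $2.5\cdot2^t$. Both papers depend on the classification of low-weight Reed--Muller codewords \cite{KT,KTA}, which ends at $2.5$ times the minimum weight. On the other side, unions of trades of volumes $2^{t+1}-2^i$ give all volumes beyond $O(t2^t)$. To our knowledge, it was open whether $\gap(t)/2^t$ and $\gap_{\rm s}(t)/2^t$ are bounded.

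Our main result (Theorem~\ref{t:main}) is
$$\gap(t)=(1+o(1))\,2^t\log_2t,\qquad t^c2^t\le\gap_{\rm s}(t)=O(\sqrt t\,2^t)$$
for large $t$, where $c>0$ is an absolute constant. We do not determine the exponent in the simple case. The lower bounds rest on Theorem~\ref{t:structure}: a trade of volume at most $K\cdot2^t$ is a sum of at most $K$ pieces, each preserved up to sign by $t-K^{O(1)}$ independent shifts. Its proof uses the polynomial Freiman--Ruzsa theorem \cite{GGMT} and no classification of codewords.

A related problem is to find a short disjunctive normal form with a prescribed number of solutions. Chandran, Gajjala and Meel \cite{CGM} gave a logarithmic lower bound and a nearly square-root upper bound, in terms of the number of binary digits. Our counting of volumes and our construction of simple trades are in the same spirit.

Sections~\ref{s:def} and~\ref{s:prel} give the notation and some auxiliary facts. In Section~\ref{s:rank} we bound the affine rank of a trade and find low-dimensional affine subspaces containing many of its blocks. Section~\ref{s:structure} proves the decomposition theorem, and Section~\ref{s:spectrum} contains the results on volumes. As in \cite{Kr,GKKK}, we work with $[t]$-trades, whose blocks may have different sizes. By Lemma~\ref{l:basic}(iii), this changes neither spectrum.

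\section{Definitions}\label{s:def}

\subsection{$[t]$-trades}

We identify the subsets of $V=\{1,\dots,v\}$ with the vectors of $G=\mathrm{GF}(2)^v$. A \emph{$[t]$-trade} is a function $f:G\to\mathbb Z$ such that
$$\sum_{x\supseteq S}f(x)=0\qquad\text{whenever }|S|\le t.$$
Equivalently, $f$ is orthogonal to all real polynomials of degree at most $t$ on $\{0,1\}^v$. For $t<0$ the condition is empty. The positive and negative values of $f$ give the multiplicities of the blocks of $T_+$ and $T_-$. The volume is $\|f\|/2$, where $\|f\|=\sum_x|f(x)|$, and $f$ is simple if its values lie in $\{0,\pm1\}$.

In statements about $[t]$-trades we put
$$d=t+1.$$
Thus the volume is at most $K2^t$ exactly when $\|f\|\le K2^d$. Throughout, $K\ge2$ is an integer, $\poly(K)$ denotes a quantity bounded by an absolute power of $K$, and $\log$ has base $2$.

\subsection{Flats, shifts and characters}

A \emph{flat} is an affine subspace of $G$; its \emph{direction} is the linear subspace parallel to it. The \emph{affine rank} of a set is the dimension of its affine span. To \emph{restrict} a function to a set $A$ is to multiply it by the indicator $1_A$. The \emph{shift} of $f$ by $a\in G$ is $\sigma_af(x)=f(x+a)$. The image of $f$ under a linear map $\pi$ is
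$$\pi_*f(y)=\sum_{\pi x=y}f(x).$$
If $\pi$ keeps only the coordinates in a set $Y\subseteq V$, we call it the \emph{projection} onto $Y$. The unit vectors are denoted by $e_i$. Finally, $\chi_\xi(x)=(-1)^{|\xi\cap x|}$ and $\hat f(\xi)=\sum_xf(x)\chi_\xi(x)$.

A function $f:G\to\mathbb Z$ is \emph{$d$-divisible} if, for $0\le c<d$, its sum over the solution set of any $c$ affine equations over $\mathrm{GF}(2)$ is divisible by $2^{d-c}$.

\section{Preliminary lemmas}\label{s:prel}

The first lemma is known; see \cite{FP,Kr,GKKK}.

\begin{lem}\label{l:basic}
\begin{itemize}
\item[\rm(i)] Shifts and projections of a $[t]$-trade are $[t]$-trades. Its restriction to the vectors with prescribed values in $r$ coordinates is a $[t-r]$-trade.
\item[\rm(ii)] A nonzero $[t]$-trade has at least $2^{t+1}$ nonzero values.
\item[\rm(iii)] The $[t]$-trades and the $t$-trades have the same volumes, and so do the simple ones.
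\end{itemize}
\end{lem}
\begin{proof}
Part (i) follows from the description by polynomials. For (ii) with $t\ge0$, split the support by a coordinate that is not constant on it, and use induction. For (iii), append to every vector its complement.
\end{proof}

Linear changes of coordinates need not preserve trades, but they do preserve divisibility.

\begin{lem}\label{l:div}
\begin{itemize}
\item[\rm(i)] Every $[t]$-trade is $d$-divisible.
\item[\rm(ii)] If $f$ is $d$-divisible, then so are $\pi_*f$ and $\chi_\xi f$. The restriction of $f$ to the solution set of $c$ affine equations is $(d-c)$-divisible.
\item[\rm(iii)] Let $f\ne0$ be $d$-divisible, let $2^j$ be the largest power of $2$ dividing all its values, and let $S$ be the set where $f/2^j$ is odd. Then every system of fewer than $d-j$ affine equations has an even number of solutions in $S$, and $|S|\ge2^{d-j}$. In particular, $\|f\|\ge2^d$.
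\end{itemize}
\end{lem}
\begin{proof}
(i) The indicator of an affine equation is a real polynomial $\frac12\bigl(1\pm\prod_{i\in I}(1-2x_i)\bigr)$. Its coefficients are integers, and those of degree $m\ge1$ are divisible by $2^{m-1}$. In a product of $c$ indicators, reduced by $x_i^2=x_i$, the coefficients of degree $m\ge c$ are therefore divisible by $2^{m-c}$. The trade is orthogonal to the monomials of degree less than $d$, and the claim follows.

(ii) The claims on images and restrictions are immediate. Also $\chi_\xi f=f-2f'$, where $f'$ is the restriction of $f$ to $\{\chi_\xi=-1\}$.

(iii) The parity claim follows from the definition. The bound on $|S|$ follows from it by the induction in Lemma~\ref{l:basic}(ii).
\end{proof}

The next lemma combines the influence argument of Nisan and Szegedy \cite{NS} with Markov's polynomial inequality; for this use of the latter, compare \cite{EI}.

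\begin{lem}\label{l:junta}
Let $h$ be a $[t]$-trade on $d+s$ coordinates with $\|h\|\le K2^d$. Then $\sigma_{e_i}h=-h$ for all but at most $32K^2s^4$ coordinates $i$.
\end{lem}
\begin{proof}
Put $D_i=(1+\sigma_{e_i})/2$. For a set $I$ of coordinates and $-1\le\rho\le1$, let
$$h_\rho=\prod_{i\in I}\Bigl(\frac{1+\rho}2-\frac{1-\rho}2\,\sigma_{e_i}\Bigr)h.$$
Clearly $\|h_\rho\|\le\|h\|$. The $i$th factor multiplies $\hat h(\xi)$ by $\rho$ if $\xi_i=0$, and by $1$ otherwise. If $\hat h(\xi)\ne0$, then $\xi$ has at most $s$ zeros. So $h_\rho$ is a polynomial of degree at most $s$ in $\rho$, and its derivative at $1$ is $\sum_{i\in I}D_ih$.

Markov's inequality gives $|p'(1)|\le s^2\max_{[-1,1]}|p|$ for real polynomials of degree at most $s$. Applying it to the inner products of $h_\rho$ with $\pm1$-valued functions, we get $\|\sum_{i\in I}D_ih\|\le s^2\|h\|$. Hence $\|\sum_i\pm D_ih\|\le2s^2K2^d$ for every choice of signs.

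Suppose that $D_ih\ne0$ for exactly $N>0$ coordinates. For each of them, $2D_ih$ is a nonzero $[t]$-trade, so $\|D_ih\|\ge2^{d-1}$. For $N$ real numbers and random signs, Khintchine's inequality gives
$$\mathbb E\Bigl|\sum\pm a_i\Bigr|\ge\Bigl(\tfrac12\sum a_i^2\Bigr)^{1/2}\ge(2N)^{-1/2}\sum|a_i|.$$
Using this at every point, we obtain $(2N)^{-1/2}N2^{d-1}\le2s^2K2^d$, as required.
\end{proof}

We need two results from additive combinatorics. The first is the Balog--Szemer\'edi--Gowers theorem (see \cite{TV}) followed by the polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao \cite[Theorem~1.2]{GGMT}. The second is Chang's lemma \cite{Ch,TV}.

\begin{lem}\label{l:additive}
\begin{itemize}
\item[\rm(i)] Let $0<\delta\le1/2$. If a nonempty set $A\subseteq G$ has at least $\delta|A|^3$ ordered quadruples with zero sum, then some flat of size at most $|A|$ contains at least $\delta^{O(1)}|A|$ elements of $A$.
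\item[\rm(ii)] Let $B$ have density $\alpha>0$ in a binary vector space, and let $0<\eta\le1$. The characters $\chi$ of this space with $|\sum_{b\in B}\chi(b)|\ge\eta|B|$ span a space of dimension $O(\eta^{-2}\log(2/\alpha))$.
\end{itemize}
\end{lem}

\section{Affine rank of $[t]$-trades}\label{s:rank}

In this section we deduce the existence of heavy flats from affine dependencies in random sections of a trade. For a probability measure $\mu$ on $G$, let $E_a$ be the probability that $a$ independent points with distribution $\mu$ have zero sum. Then
$$E_a=|G|^{-1}\sum_\xi\hat\mu(\xi)^a\le\max\mu,\qquad E_2=\sum_x\mu(x)^2\ge|\supp\mu|^{-1}.$$
The following proof uses Shkredov's energy estimate \cite{Sh}, and is related to the approximate duality argument of \cite{BR}.

\begin{lem}\label{l:energy}
Let $a\ge4$ be even and $0<\eta\le1/2$. If $E_a\ge2\eta^{a-2}E_2$, then some flat of dimension at most $\log|\supp\mu|+O(a\eta^{-3})$ has measure at least $\eta/2$.
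\end{lem}
\begin{proof}
Let $A=\{\xi:|\hat\mu(\xi)|\ge\eta\}$. The other frequencies contribute at most $\eta^{a-2}E_2$ to $E_a$. Hence $|A|\ge\eta^{a-2}|G|E_2$. Let $N$ be the number of ordered zero-sum quadruples in $A$, and put $g=\sum_{\xi\in A}\operatorname{sign}(\hat\mu(\xi))\chi_\xi$. By the inequalities of H\"older and Jensen,
$$(\eta|A|)^4\le\Bigl(\sum\mu g\Bigr)^4\le\Bigl(\sum\mu^{4/3}\Bigr)^3\sum g^4\le E_2|G|N.$$
Thus $N\ge\eta^{a+2}|A|^3$. By Lemma~\ref{l:additive}(i), there is a set $B\subseteq A$ with $|B|\ge\eta^{O(a)}|A|$ which lies in a coset of a subspace $\Xi$ with $|\Xi|\le|A|$. Discarding at most half of $B$, we may assume that $\hat\mu$ has constant sign on $B$.

The function $g'=|B|^{-1}\sum_{\xi\in B}\chi_\xi$ satisfies $|g'|\le1$ and $|\sum\mu g'|\ge\eta$. So the set $\{|g'|\ge\eta/2\}$ has measure at least $\eta/2$. Apply Lemma~\ref{l:additive}(ii) to a translate of $B$ in $\Xi$, whose character group is $G/\Xi^\perp$. It shows that this set spans a space of dimension $O(a\eta^{-3})$ modulo $\Xi^\perp$. Finally,
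$$\dim\Xi^\perp\le\log(|G|/|B|)\le\log(1/E_2)+O(a\log(1/\eta)).\qedhere$$
\end{proof}

Let $m\ge0$ be an integer and $n\ge4$ a real number such that $\theta:=n2^m\max\mu\le1$. Let $F$ be the solution set of $m$ affine equations whose coefficients and constant terms are independent and uniformly random. Form $R$ by keeping each $x\in F$ independently with probability $n2^m\mu(x)$. We call $R$ the \emph{$(m,n)$-sample}. The events $x\in R$ are pairwise independent, so $|R|$ has mean $n$ and variance at most $n$.

\begin{lem}\label{l:sample}
Let $\kappa\ge2$ and $\theta\le\min(1,2^{1-n/\kappa})$. If $R$ is affinely dependent with probability at least $1/2$, then some flat of dimension at most $\log|\supp\mu|+n\,\poly(\kappa)$ has measure at least $1/\poly(\kappa)$.
\end{lem}
\begin{proof}
A minimal affinely dependent set has even size $a\ge4$ and zero sum. It lies in $F$ with probability $2^{-m(a-1)}$. So the expected number of such sets of size $a$ in $R$ is at most
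$$M_a:=2^mE_an^a/a!\le(\theta/n)(\mathrm en/a)^a.$$
The sum of these numbers is at least $1/2$, and the terms with $a>6n$ contribute at most $1/4$. Hence $M_a\ge1/(12n)$ for some even $a$ with $4\le a\le6n$. Put $y=a/(6n)$. Since $n^a/a!\le y^{-a}$ and $E_2,E_a\le\theta/(n2^m)$, we get
$$E_a\ge y^aE_2/12,\qquad y^{-a}\ge1/(12\theta).$$
By the first inequality, Lemma~\ref{l:energy} applies with $\eta=y^2/5$. It remains to bound $y$ from below. If $n<10\kappa$, then $y\ge1/(15\kappa)$. Otherwise the second inequality gives $y^{-6ny}\ge2^{n/\kappa}/24\ge2^{n/(2\kappa)}$. As $-y\ln y\le\sqrt y$, it follows that $\sqrt y\ge1/(18\kappa)$.
\end{proof}

\begin{pro}\label{p:rank}
Let $d\ge0$. If $f\ne0$ is $d$-divisible and $\|f\|\le K2^d$, then $\supp f$ has affine rank at most $(d+1)\poly(K)$.
\end{pro}
\begin{proof}
We first prove the following claim.

(*) \emph{The restriction of $f$ to some flat of dimension at most $d+\poly(K)$ has norm at least $2^d/\poly(K)$.}

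Take $j$ and $S$ from Lemma~\ref{l:div}(iii). If $d-j\le1$, one point of $S$ suffices. Otherwise let $\mu$ be uniform on $S$, and put $m=d-j-2$ and $n=2^{-m}|S|$. Then $4\le n\le4K$, $\theta=1$ and $R=S\cap F$. By Lemma~\ref{l:div}(iii), $R$ has even size and zero sum, so it is dependent unless it is empty. By Chebyshev's inequality, it is empty with probability at most $1/4$. Lemma~\ref{l:sample} with $\kappa=4K$ now gives (*).

The proposition is trivial for $d=0$. For $d\ge1$, start with a flat $W$ consisting of one point. If $W$ misses a point of $\supp f$, choose an affine hyperplane through this point and disjoint from $W$. Apply (*), with $d-1$ and $2K$, to the restriction of $f$ to this hyperplane. Replace $W$ by the affine span of $W$ and the resulting flat. This raises $\dim W$ by at most $d+\poly(K)$ and $\|f1_W\|$ by at least $2^d/\poly(K)$. So $W$ contains $\supp f$ after $\poly(K)$ steps.
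\end{proof}

In the next statement it is essential that the measure of the flat does not depend on $j$.

\begin{pro}\label{p:flat}
Let $f$ be a $[t]$-trade with $\|f\|\le K2^d$. Let $\mu$ be a probability measure on $\supp f$ with $\max\mu\le2^{j-d}$, where $j\ge1$ is an integer. Then some flat of dimension at most $d+j\,\poly(K)$ has measure at least $1/\poly(K)$.
\end{pro}
\begin{proof}
By Proposition~\ref{p:rank}, there is $\kappa=\poly(K)$, $\kappa\ge16$, such that for all $s\ge1$ the support of an $s$-divisible function of norm at most $4K2^s$ has affine rank at most $\kappa s/4$. Put $s=4(j+\lceil\log\kappa\rceil)$. If $s>d$, take the affine span of $\supp f$.

Otherwise consider the $(d-s,n)$-sample with $n=\kappa s$. Here
$$\theta\le\kappa s2^{j-s}\le2^{-s/2}=2^{-n/(2\kappa)}.$$
The function $f1_F$ is $s$-divisible and has expected norm at most $K2^s$. So, with probability at least $3/4$, its support has affine rank at most $n/4$. By Chebyshev's inequality, $|R|\ge n/2>n/4+1$ with probability at least $3/4$. When both events occur, $R$ is dependent. Apply Lemma~\ref{l:sample} with $2\kappa$ in place of $\kappa$.
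\end{proof}

\section{Decomposition of $[t]$-trades of volume at most $K\cdot2^t$}\label{s:structure}

We first locate the support of the Fourier transform of a trade.

\begin{pro}\label{p:fourier}
Let $f$ be a $[t]$-trade with $\|f\|\le K2^d$. There are at most $\poly(K)$ sets $\mathcal X_k\subseteq G$, each linearly independent and of size at least $d-\poly(K)$, with the following property. If $\hat f(\xi)\ne0$, then for some $k$ we have $\chi_\xi(a)=-1$ for all $a\in\mathcal X_k$.
\end{pro}
\begin{proof}
Let $1/Q$, where $Q=\poly(K)$, be the measure guaranteed by Proposition~\ref{p:flat}. Choose an integer $r=\poly(K)$ with $r\ge Q\ln(10rK)$, and put
$$\eps=\frac1{10r},\qquad\Delta=r+\lceil\log(r/\eps)\rceil,\qquad\|g\|_*=\sum_x\min(|g(x)|,2^r).$$
The quantity $\|\cdot\|_*$ is subadditive and does not increase under $\pi_*$. We may assume that $d>\Delta$, since otherwise a single empty set will do. The argument has three parts.

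(i) \emph{Covering by flats.} Suppose that the restriction $g$ of $f$ to the points not yet covered has $\|g\|_*>\eps2^d$. Apply Proposition~\ref{p:flat}, with $j=\Delta$, to the measure proportional to $\min(|g|,2^r)$. Covering the resulting flat multiplies $\|g\|_*$ by at most $1-1/Q$. Since $K\mathrm e^{-r/Q}\le\eps$, we reach $\|g\|_*\le\eps2^d$ with at most $r$ flats, each of dimension at most $d+\poly(K)$.

Whenever the directions of two flats $F$, $F'$ meet in dimension greater than $d-\Delta$, replace the pair by its affine span. This span has dimension at most $\dim F+\dim F'-d+\Delta$. So we end with at most $r$ flats $F_k$, with directions $U_k$, such that
$$\dim U_k\le d+\Delta',\qquad\dim(U_k\cap U_l)\le d-\Delta\quad(k\ne l),$$
where $\Delta'=\poly(K)$. Write $f=f_0+\sum_{k\ge1}f_k$, where $f_k$ is supported on $F_k$ and $\|f_0\|_*\le\eps2^d$. Call $k$ \emph{heavy} if $\|f_k\|_*>4\eps2^d$.

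(ii) \emph{Finding the shifts.} Fix a heavy $k$. Choose a set $Y$ of $\dim U_k$ coordinates such that the projection $\pi$ onto $Y$ is injective on $U_k$. For $l\ne k$, the space
$$\{(x,y)\in U_k\times U_l:\pi x=\pi y\}$$
has dimension at most $d+\Delta'$. While its dimension exceeds $d-\Delta$, it contains a pair with $x\ne y$, and we lower the dimension by adding to $Y$ a coordinate where $x$ and $y$ differ. Doing so for every $l\ne k$, we obtain
$$|Y|\le d+\poly(K),\qquad\dim(\pi U_k\cap\pi U_l)\le d-\Delta.$$

Put $h=\pi_*f$ and $h_k=\pi_*f_k$, so that $\|h_k\|_*=\|f_k\|_*$. Every coset $A$ of $\pi U_k$ meets $\pi F_l$, $l\ne k$, in at most $2^{d-\Delta}$ points. Therefore
\begin{equation}\label{e:coset}
\|(h-h_k)1_A\|_*\le\eps2^d+r2^r2^{d-\Delta}\le2\eps2^d.
\end{equation}
In particular $h$ is a nonzero $[t]$-trade, so $|Y|\ge d$. By Lemma~\ref{l:junta}, $\sigma_{e_i}h=-h$ for at least $d-\poly(K)$ coordinates $i\in Y$. For such an $i$, apply \eqref{e:coset} to $A=\pi F_k$ and to $A+e_i$. This gives
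$$\|(h_k+\sigma_{e_i}h_k)1_A\|_*\le4\eps2^d.$$
If $e_i\notin\pi U_k$, then $\sigma_{e_i}h_k$ vanishes on $A$, and $k$ is not heavy, a contradiction. So $e_i=\pi a$ for a unique $a\in U_k$, and by injectivity
\begin{equation}\label{e:shift}
\|f_k+\sigma_af_k\|_*\le4\eps2^d.
\end{equation}
These vectors $a$ are linearly independent; they form $\mathcal X_k$.

(iii) \emph{Removing the error.} Suppose that for each heavy $k$ there is $a_k\in\mathcal X_k$ with $\chi_\xi(a_k)=1$. We must show that $\hat f(\xi)=0$. Let $W$ be the span of the $a_k$. Choose a set $P$ of $\dim W\le r$ coordinates onto which $W$ projects bijectively. Define $\phi(x)=x+w$, where $w\in W$ agrees with $x$ on $P$. This map is linear with kernel $W$. Put $g=\phi_*f$.

For heavy $k$, every coset of $W$ splits into pairs $\{x,x+a_k\}$, so \eqref{e:shift} gives $\|\phi_*f_k\|_*\le4\eps2^d$. The same bound is trivial for the other $k$. Hence
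$$\|g\|_*\le(4r+1)\eps2^d<2^d.$$
The function $g$ is $d$-divisible. It is also a $[t-r]$-trade, because it is a sum of shifts of the restrictions of $f$ to prescribed values on $P$. Suppose that $g\ne0$, and let $2^j$ be the largest power of $2$ dividing all its values. If $j\ge r$, then $\|g\|_*\ge2^r2^{d-r}$ by Lemma~\ref{l:basic}(ii). If $j<r$, then $\|g\|_*\ge2^j2^{d-j}$ by Lemma~\ref{l:div}(iii). Both are impossible, so $g=0$. As $\chi_\xi$ is constant on the cosets of $W$, we get $\hat f(\xi)=0$.
\end{proof}

The decomposition now follows by averaging and rounding.

\begin{thm}\label{t:structure}
Every $[t]$-trade $f$ of volume at most $K\cdot2^t$ is a sum of at most $K$ integer-valued functions $g_k$ with $\|g_k\|\le2\|f\|$ and with the following property. For each $k$ there are a subspace $H_k\subseteq G$ of dimension at least $t-\poly(K)$ and a character $\psi_k:H_k\to\{\pm1\}$ such that
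$$\sigma_ag_k=\psi_k(a)g_k\qquad\text{for all }a\in H_k.$$
\end{thm}
\begin{proof}
Assume $f\ne0$. Proposition~\ref{p:fourier} gives $q\le\poly(K)$ pairs $(H_k,\psi_k)$, with $\dim H_k\ge d-\poly(K)$, such that

(*) \emph{if $\hat f(\xi)\ne0$, then $\chi_\xi$ extends some $\psi_k$.}

Choose an integer $D=\poly(K)$ with $\gamma:=K2^{-D}\le8^{-q}/(8K)$. Whenever $k\ne l$ and $\dim(H_k+H_l)<d+D$, replace the two pairs by the subspace
$$\{a\in H_k\cap H_l:\psi_k(a)=\psi_l(a)\}$$
with the common character. Its dimension is at least $\dim H_k+\dim H_l-d-D$, and (*) is preserved. After fewer than $q$ steps we still have $\dim H_k\ge d-\poly(K)$, and now $\dim(H_k+H_l)\ge d+D$ for all $k\ne l$.

The operators $P_k=|H_k|^{-1}\sum_{a\in H_k}\psi_k(a)\sigma_a$ commute. They increase neither $\|\cdot\|$ nor the maximum absolute value. By (*), $\prod_k(1-P_k)f=0$. For $k\ne l$ and every $x$,
\begin{equation}\label{e:avg}
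\frac1{|H_k|}\sum_{a\in H_k}|P_lf(x+a)|\le\frac{\|f\|}{|H_k+H_l|}\le\gamma.
\end{equation}
Thus $|P_kP_lf|\le\gamma$, and expanding the product gives $|f-\sum_kP_kf|\le2^q\gamma$ everywhere.

By \eqref{e:avg}, every coset of $H_k$ has a point where $\sum_{l\ne k}|P_lf|\le q\gamma$. At this point, $P_kf$ is within $2^{q+1}\gamma$ of an integer. As $|P_kf|$ is constant on the coset, the same holds at every point. Let $g_k$ be $P_kf$ rounded to the nearest integer. Then $\sigma_ag_k=\psi_k(a)g_k$ for $a\in H_k$. Also $|g_k|\le2|P_kf|$, so $\|g_k\|\le2\|f\|$. Since
$$\Bigl|f-\sum g_k\Bigr|\le(q+1)2^{q+1}\gamma<1,$$
we have $f=\sum g_k$.

It remains to count the nonzero $g_k$. The support of $g_k$ is a union of cosets of $H_k$ and has at most $2K2^d$ points. By \eqref{e:avg}, for $l\ne k$ the sum of $|g_l|$ over this support is at most $4K\gamma2^d$. Hence
$$\sum_k\|g_k\|\le\|f\|+4q^2K\gamma2^d<(K+1)2^d.$$
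So it suffices to prove that $g_k\ne0$ implies $\|g_k\|\ge2^d$.

By the uncertainty principle, $|\supp\hat g_k|\ge|G|/|\supp g_k|\ge|G|/(2K2^d)$. All characters in $\supp\hat g_k$ extend $\psi_k$, and for each $l\ne k$ at most $|G|2^{-d-D}$ of them also extend $\psi_l$. Thus there is $\xi$ with $\hat g_k(\xi)\ne0$ such that, for each $l\ne k$, $\chi_\xi(a_l)\ne\psi_l(a_l)$ for some $a_l\in H_l$. Let $\phi$ be the quotient map by the span of the $a_l$. The shift by $a_l$ changes the sign of $\chi_\xi g_l$, so
$$\phi_*(\chi_\xi g_k)=\phi_*(\chi_\xi f).$$
This function is $d$-divisible, and the sum of its values is $\hat g_k(\xi)\ne0$. Lemma~\ref{l:div}(iii) gives $\|g_k\|\ge2^d$.
\end{proof}

\section{Spectrum of volumes of $[t]$-trades}\label{s:spectrum}

\subsection{The number of volumes up to $K\cdot2^t$}

\begin{thm}\label{t:count}
Let $t\ge1$. Among the integers up to $K\cdot2^t$,
\begin{itemize}
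\item[\rm(i)] at most $\bigl(t\,2^{\poly(K)}\bigr)^{2^K}$ are volumes of $[t]$-trades;
\item[\rm(ii)] at most $\bigl(t\,2^{\poly(K)}\bigr)^{K^2}$ are volumes of simple $[t]$-trades.
\end{itemize}
\end{thm}
\begin{proof}
Write $f=\sum g_k$ as in Theorem~\ref{t:structure}, with all $g_k\ne0$. The function $g_k$ is constant on the cosets of $L_k=\ker\psi_k$, and $d-\poly(K)\le\dim L_k\le d+\log(2K)$. So for some $M=2^{\poly(K)}$, it is nonzero on at most $M$ cosets and satisfies $|g_k|\le M$.

(i) By M\"obius inversion, $|f|=\sum_{I\ne\emptyset}\Phi_I$, where $I$ runs over sets of indices and
$$\Phi_I=\sum_{J\subseteq I}(-1)^{|I\setminus J|}\Bigl|\sum_{k\in J}g_k\Bigr|.$$
The function $\Phi_I$ vanishes wherever some $g_k$ with $k\in I$ does. It is constant on the cosets of $L_I=\bigcap_{k\in I}L_k$, is nonzero on at most $M^K$ of them, and satisfies $|\Phi_I|\le2^KKM$. Hence
$$\|f\|=\sum_{I\ne\emptyset}c_I2^{\dim L_I},\qquad c_I\in\mathbb Z,\quad|c_I|\le2^{\poly(K)}.$$
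There are fewer than $2^K$ terms, each with at most $t\,2^{\poly(K)}$ possible values.

(ii) For a simple trade, $|f|=f^2=\sum_{k,l}g_kg_l$. So $\|f\|$ is a sum of at most $K^2$ terms of the same form.
\end{proof}

\subsection{Construction of simple trades}

Let $\varphi:\{0,1\}^d\to\{0,1\}^v$ be a map whose first $d$ coordinates are the variables $u_1,\dots,u_d$, and each of whose \emph{further coordinates} is a variable or a constant. Let $T_\varphi$ have the value $(-1)^{|u|}$ at $\varphi(u)$ and vanish elsewhere. Since $(-1)^{|u|}$ is orthogonal to the polynomials of degree less than $d$, $T_\varphi$ is a simple $[t]$-trade of volume $2^t$.

By a \emph{system} we mean a list of equations $\alpha=\beta$ with $\alpha,\beta\in\{0,1,u_1,\dots,u_d\}$.

\begin{lem}\label{l:union}
If $A_1,\dots,A_r\subseteq\{0,1\}^d$ are the solution sets of $r$ systems, then there is a $[t]$-trade of volume $(r+1)2^t-|A_1\cup\dots\cup A_r|$. It is simple if $r=1$.
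\end{lem}
\begin{proof}
Define $\varphi_0,\dots,\varphi_r$ with one further coordinate for each equation. For an equation $\alpha=\beta$ of the $i$th system, this coordinate is $\beta$ in $\varphi_i$ and $\alpha$ in all the other maps. Then $\varphi_i(u)=\varphi_0(u)$ if and only if $u\in A_i$. In $T_{\varphi_0}-\sum_{i\ge1}T_{\varphi_i}$, a vector $u$ contributes $r-1$ to the norm if it lies in some $A_i$, and $r+1$ otherwise.
\end{proof}

Call a set $J\subseteq\{0,\dots,t\}$ \emph{adjustable at cost $c$} if there are an integer $M$ and signs $\epsilon_a$ such that all the numbers
$$M+\sum_{a\in J}\epsilon_a\beta_a2^a,\qquad\beta\in\{0,1\}^J,$$
are volumes of $[t]$-trades and do not exceed $c2^t$. Volumes can be added: place two trades on disjoint ground sets, add a new element to all blocks of one, and take the sum. This preserves simplicity. So subsets of adjustable sets are adjustable at the same cost, and unions at the sum of the costs.

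If $\{0,\dots,t\}$ is adjustable at cost $c$, then the numbers above meet every residue class modulo $2^t$. Adding trades of volume $2^t$, we see that \emph{every integer that is at least $c2^t$ is a volume}. The same holds with simple trades throughout.

\begin{pro}\label{p:simple}
Every interval of $\ell\ge1$ integers in $\{0,\dots,t\}$ is adjustable by simple trades at cost $O(\sqrt\ell)$.
\end{pro}
\begin{proof}
A single position $a$ costs $2$: apply Lemma~\ref{l:union} to one system, which either fixes $d-a$ variables or is inconsistent. So we may assume $\ell\ge4$. Let the interval start at $a$, and let $L$ be the largest integer with $L^2+3L\le\ell$. Since $\ell-L^2=O(\sqrt\ell)$, it suffices to adjust $\{a+1,\dots,a+L^2\}$ at cost $2L$.

Put $m=d-a-L^2-3L+1\ge1$. Give $d-a$ of the variables the names $p_k,q_k,s_k$ ($0\le k<L$), $w_k$ ($0\le k<m+L^2-L$) and $w'_k$ ($0\le k<L-1$). Given bits $\beta_{ij}$, $0\le i,j<L$, define maps $\varphi_i$ and $\varphi'_j$ by the following table. Each row gives one further coordinate for every $k$ in the relevant range, and $[\,\cdot\,]$ is the indicator of a statement.
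$$\begin{array}{c|c}
\varphi_i&\varphi'_j\\ \hline
{[k=i]}&p_k\\
q_k&[k=j]\\
\beta_{ik}&1\text{ if }k=j,\text{ otherwise }s_k\\
0\text{ if }k<m+iL,\text{ otherwise }w_k&w_k\\
w'_k&0\text{ if }k<j,\text{ otherwise }w'_k
\end{array}$$
The images of the $\varphi_i$ are pairwise disjoint, and so are those of the $\varphi'_j$. Moreover, $\varphi_i(u)=\varphi'_j(u)$ exactly when $\beta_{ij}=1$ and certain $3L-1+m+iL+j$ variables have prescribed values. Hence $\sum_iT_{\varphi_i}-\sum_jT_{\varphi'_j}$ is a simple trade of volume
$$2L\cdot2^t-\sum_{i,j}\beta_{ij}2^{a+L^2-iL-j}.\qedhere$$
\end{proof}

\subsection{Construction of trades with repeated blocks}

With repeated blocks we can use intersections of many systems, and not only of pairs. Let $P$ be a set of $m\ge2$ systems. To \emph{link} an equation $\alpha=\beta$ to $P$, take $m-1$ new variables and distribute the equations
$$\alpha=w_1,\quad w_1=w_2,\quad\dots,\quad w_{m-1}=\beta$$
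among the members of $P$, one to each. Let $I$ be any set of systems. For fixed $\alpha,\beta$ and random $w_i$, those of the above equations which belong to members of $I$ hold with probability
\begin{equation}\label{e:link}
2^{-|P\cap I|}\ \text{ if }P\not\subseteq I,\qquad2^{1-|P|}\,[\alpha=\beta]\ \text{ if }P\subseteq I.
\end{equation}
To \emph{pad} a system is to add equations $w=0$ with new variables $w$.

\begin{pro}\label{p:repeated}
The set $\{0,\dots,t\}$ is adjustable at cost $(1+o(1))\log t$.
\end{pro}
\begin{proof}
Fix an integer $b\ge1$ and let $t$ be large. Put
$$B=2^b,\quad q=\lceil2\sqrt b\,\rceil+1,\quad c=2^{b+q+1},\quad c_1=qc+2,\quad C=c_1B.$$
Let $H$ be the largest integer with $4CB^H\le d$. We use variables $y_p$ for $p\in\{0,1\}^C$, and $z_\omega$ for the words $\omega$ of length at most $H$ over $\{0,\dots,B-1\}$. There are three kinds of systems.

\emph{Base systems.} For $0\le i<C$, the $i$th base system consists of $z_\emptyset=0$, the equations $y_p=p_i$ for all $p$, and $i$ padding equations.

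\emph{Level systems.} Each level $l=1,\dots,H$ has $b$ data systems, numbered $0,\dots,b-1$, and $q$ check systems. Choose distinct pairs $\Gamma_0,\dots,\Gamma_b$ of its check systems. Let $0\le j<B$ have $s$ ones in binary. The \emph{setting} $P_{l,j}$ consists of the $s$ data systems indexed by these ones, together with $\Gamma_s$. No setting contains another (this is the idea of Berger's code \cite{Be}). For every word $\omega$ of length $l-1$, link $z_\omega=z_{\omega j}$ to $P_{l,j}$. Link $0=1$ to every set of systems of level $l$ that properly contains a setting.

\emph{Terminal systems.} There are two terminals of each depth $h=1,\dots,H-1$, and $4B$ terminals of depth $H$. A terminal of depth $h$ contains the equations $z_\omega=y_{p(\omega)}$ for all words $\omega$ of length $h$. The vectors $p(\omega)\in\{0,1\}^C$ are arbitrary, and we call them the \emph{program} of this terminal. Link $0=1$ to every pair of terminals, and to every pair formed by a terminal of depth $h$ and a system of level greater than $h$.

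So far, a system of level $l$ has at most $B^l+2^{b+q}+2(l-1)\le cB^{l-1}$ equations. Pad its $i$th data system to exactly $2^iCB^{l-1}$ equations, and each check system to exactly $cB^{l-1}$ equations.

For a terminal $Z$ of depth $h$, let $\mathcal S_Z$ consist of $Z$, the base systems and the systems of levels at most $h$. For a suitable integer $\lambda=O_b(\log t)$, the number of variables occurring in $\mathcal S_Z$ is at most
$$\sum_{l\le h}\bigl((B-1)C+qc\bigr)B^{l-1}+2B^h+\lambda\le(C+c_1)B^h+\lambda.$$
Similarly, all the systems together use at most $(C+c_1)B^H+O_b(\log^2t)\le d$ variables, which we identify with some of $u_1,\dots,u_d$. As a last step, add to $Z$ the equations $u_i=0$ for $n_Z$ variables not occurring in $\mathcal S_Z$. Here we may choose any $n_Z$ with
\begin{equation}\label{e:range}
0\le n_Z\le d-(C+c_1)B^h-\lambda.
\end{equation}

Apply Lemma~\ref{l:union}, and expand the size of the union by inclusion--exclusion. We determine the sets $I$ of systems whose number of common solutions depends on the programs. Such an $I$ contains a terminal $Z$, say of depth $h$. Because of the links of $0=1$, we have $I\subseteq\mathcal S_Z$, and the part of $I$ in each level either is a setting or contains no setting. Also, $I$ contains at most one base system, since two of them contradict each other.

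By \eqref{e:link}, up to a factor independent of the programs, only the following equations matter:
\begin{itemize}
\item $z_\omega=z_{\omega j}$ for $|\omega|=l-1$, for each setting $P_{l,j}\subseteq I$;
\item $z_\omega=y_{p(\omega)}$ for $|\omega|=h$;
\item $y_p=p_i$ for all $p$, and $z_\emptyset=0$, if the $i$th base system lies in $I$.
\end{itemize}
Apart from $z_\emptyset=0$, these equations are independent: they express distinct variables through constants or later variables, if the $z_\omega$ are ordered by length and the $y_p$ come last. So $I$ must contain a base system. If $I$ has no setting in some level $l\le h$, then $z_\emptyset$ is equated to a free variable, and again the program has no effect.

Thus $I$ consists of $Z$, the $i$th base system and settings $P_{1,j_1},\dots,P_{h,j_h}$. Put $\omega=j_1\cdots j_h$. Given the other equations, $z_\emptyset=0$ is equivalent to $p(\omega)_i=0$. So the number of solutions is $2^{d+1-N}[p(\omega)_i=0]$, where $N$ is the total number of equations in $I$. By the padding,
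$$N=m_Z+n_Z+\Bigl(i+C\sum_{l\le h}j_lB^{l-1}\Bigr).$$
Here $m_Z$ depends only on $Z$, and $2\le m_Z\le c_1B^h+\lambda$ if $\lambda=O_b(\log t)$ was chosen large enough. The expression in parentheses takes each value $0,\dots,CB^h-1$ exactly once. Hence the bits of the program of $Z$ adjust $CB^h$ consecutive positions, independently of the other terminals. By \eqref{e:range}, these positions can be placed anywhere in the interval
$$J_h=[\,c_1B^h+\lambda,\ d-c_1B^h-\lambda\,].$$

Since $d<4B\cdot CB^H$, the terminals of depth $H$ can cover $J_H$. For $h<H$, the set $J_h\setminus J_{h+1}$ consists of two intervals of length less than $c_1B^{h+1}=CB^h$, so the two terminals of depth $h$ can cover it. Fixing the superfluous bits, we find that $J_1$ is adjustable. The cost is the number of systems plus one, that is, $(b+q+2)H+O_b(1)$.

The two remaining intervals have length $O_b(\log t)$, and by Proposition~\ref{p:simple} they cost $O_b(\sqrt{\log t})$. As $H\le(\log d)/b$, the total cost is at most
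$$\Bigl(1+\frac{q+2}b\Bigr)\log t+O_b(\sqrt{\log t}).$$
Since $(q+2)/b\to0$ as $b\to\infty$, the proposition follows.
\end{proof}

\subsection{The largest gap}

\begin{thm}\label{t:main}
There is an absolute constant $c>0$ such that, as $t\to\infty$,
\begin{itemize}
\item[\rm(i)] $\gap(t)=(1+o(1))\,2^t\log_2t$;
\item[\rm(ii)] $t^c2^t\le\gap_{\rm s}(t)=O(\sqrt t\,2^t)$.
\end{itemize}
\end{thm}
\begin{proof}
By Lemma~\ref{l:basic}(iii), we may work with $[t]$-trades. The upper bounds follow from Propositions~\ref{p:repeated} and~\ref{p:simple}.

For the lower bound in (i), take $K=\lfloor\log t-C\log\log t\rfloor$ with a large absolute constant $C$. Then $2^K(\log t+\poly(K))<t$ for large $t$. By Theorem~\ref{t:count}(i), fewer than $2^t$ integers up to $K2^t$ are volumes. So some integer in $((K-1)2^t,K2^t]$ is not a volume.

For (ii), take $K=\lceil t^c\rceil+1$, where $c$ is so small that $K^2(\log t+\poly(K))<t$ for large $t$. Then argue in the same way with Theorem~\ref{t:count}(ii).
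\end{proof}

The count in the last paragraph, together with part (i), also gives the following.

\begin{cor}
As $t\to\infty$, all but a vanishing proportion of the positive integers up to $t^c2^t$ are volumes of $t$-trades, but not of simple $t$-trades.
\end{cor}

\end{document}
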